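\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\title[Normal forms from one cohomological equation]{Normal forms near hyperbolic periodic orbits in dimension 3 from one cohomological equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
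Erchenko, Vinhage and Yang showed that a volume-preserving flow on a $3$-manifold has a smooth normal form near a hyperbolic periodic orbit, and that so does the contact form of a Reeb flow. We give a short self-contained proof of both results. It consists in solving one cohomological equation for a $1$-form, and it uses neither Sternberg's theorem nor a Poincar\'e section. The argument also covers orbits with negative multipliers and flows which preserve no volume.
\end{abstract}
\maketitle

\section{Introduction}

Periodic orbits carry many of the smooth invariants of a hyperbolic system, and these invariants are easiest to read in coordinates where only resonant terms survive. For an area-preserving map near a hyperbolic fixed point, such coordinates are due to Birkhoff \cite{Bir} at the formal level, to Moser \cite{Mos56} in the analytic category and to Sternberg \cite{Ste} in the smooth one. Erchenko, Vinhage and Yang \cite{EVY} found their counterpart for flows in dimension $3$ and applied it to the rigidity of contact flows; a version of finite order is used in \cite{Gog}. In this paper, we give a simpler proof of their normal form theorems, in the following form. (The solid tori $C^+_\ve=\R/\Z\times D^2_\ve$ and $C^-_\ve$ are described in Section~\ref{sec: forms}. All objects are $C^\infty$.)

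\begin{introthm}\label{thm: field}
Let $X$ generate a flow $(\varphi^t)$ on a $3$-manifold $M$, and let $\mc O$ be a hyperbolic periodic orbit of least period $T$ with $\det d\varphi^T(p)=1$ for $p\in\mc O$. Let $\pm$ be the sign of its multipliers.
\begin{enumerate}[label=(\alph*)]
\item If the flow preserves a volume $\mu$ near $\mc O$, then for some $\ve>0$ there is an embedding $h\colon C^\pm_\ve\to M$ taking the core onto $\mc O$ such that $h^*\mu=dt\wedge dx\wedge dy$ and
\begin{equation}\label{eq: model}
h^*X=f(xy)\big(\del_t+g(xy)(x\del_x-y\del_y)\big),\qquad f(0),\,g(0)>0.
\end{equation}
\item In general, there is an embedding $h\colon C^\pm_\ve\to M$ taking the core onto $\mc O$ such that
\[h^*X=f(xy)\big(\del_t+g_1(xy)\,x\del_x-g_2(xy)\,y\del_y\big),\qquad f(0)>0,\quad g_1(0)=g_2(0)>0.\]
\end{enumerate}
\end{introthm}

For a Reeb flow, one can normalize the contact form as well.

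\begin{introthm}\label{thm: contact}
Let $\mc O$ be a hyperbolic periodic orbit of the Reeb flow of a contact form $\alpha$ on a $3$-manifold $M$, and let $\pm$ be the sign of its multipliers. Then for some $\ve>0$ there is an embedding $h\colon C^\pm_\ve\to M$ taking the core onto $\mc O$ such that
\[h^*\alpha=\theta(xy)\,dt+\tfrac12(x\,dy-y\,dx),\qquad \theta(0),\,\theta'(0)>0.\]
\end{introthm}

For positive multipliers, Theorems~\ref{thm: field}(a) and~\ref{thm: contact} are \cite[Theorems 1 and 2]{EVY}. The statements printed there omit two assumptions that their proofs use: that the multipliers are positive and, in the first theorem, that an invariant volume exists near $\mc O$. Both assumptions are forced by the conclusions, and neither follows from the printed hypotheses (Section~\ref{sec: examples}). Thus we obtain the conclusions of \cite{EVY} in every case in which they are true. The torus $C^-_\ve$ and part (b) replace them in the remaining cases.

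The proof in \cite{EVY} has three stages. It quotes Sternberg's area-preserving theorem for the return map, solves a cohomological equation for the return time, and then rebuilds a tubular neighborhood from a modified section. The contact case needs a further analysis of the return time. We keep only an analogue of the middle stage. When the cohomological equation is posed for a $1$-form rather than a function, it normalizes the transverse dynamics and the time parametrization together, and the resulting change of coordinates preserves the volume automatically. The normal form of the return map becomes a consequence instead of an input. The analysis needed is Borel's lemma and Gronwall's inequality.

The individual tools are classical. We use Moser's path method \cite{Mos65}, which Roussarie \cite{Rou} applied to germs of vector fields. The closest work in method is that of Banyaga, de la Llave and Wayne \cite{BLW}, who prove through cohomological equations that conservative hyperbolic germs tangent to high order are conjugate; see also Chaperon \cite{Cha}. The scheme for solving our equation (formal solution, Borel's lemma, splitting of the flat remainder between two cones) is that of \cite[Section 6.6]{KH} and \cite[Section 3.1]{EVY}. What shortens the proof is that we do not first compute a formal normal form and then compare the flow with it. The endpoint of the path is an unknown of the equation, in the spirit of Moser's modifying terms \cite{Mos67}. Normalization along a continuous parameter also appears in \cite{Che}.

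\subsection*{Outline of the proofs and organization}
In Section~\ref{sec: forms}, we fix notation and write $X=L+\curl\sigma$, where $L$ is linear and $\sigma$ is a $1$-form. In Section~\ref{sec: field}, we prove Theorem~\ref{thm: field}. We find resonant forms $\nu_s$ and forms $\gamma_s$ with $\mc L_{X_s}\gamma_s+\nu_s=\sigma$, along a path $X_s$ that runs from a normal form to $X$. The isotopy generated by $\curl\gamma_s$ is the required change of coordinates. In Section~\ref{sec: contact}, we deduce Theorem~\ref{thm: contact} by sliding points along orbits. Section~\ref{sec: examples} contains the two examples mentioned above.

\section{Resonance forms and preliminaries}\label{sec: forms}

Let $D^2_\ve\subset\R^2$ be the open disc of radius $\ve\le\infty$ about the origin, and let $C^\pm_\ve$ be the quotient of $\R\times D^2_\ve$ by $(t+1,x,y)\sim(t,\pm x,\pm y)$. Its \emph{core} is the circle $x=y=0$. The following are defined on both tori:
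\[z=xy,\qquad \rho=\sqrt{x^2+y^2},\qquad Y=x\del_x-y\del_y,\qquad \mu_0=dt\wedge dx\wedge dy.\]
We decrease $\ve$ whenever convenient. A \emph{family} is an object depending on $s\in[0,1]$, smoothly in all variables jointly, and a dot denotes $\del_s$. We fix a smooth even function $\chi\colon\R\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-2,2]$.

\begin{definition}
A $1$-form or a vector field is \emph{resonant} if it can be written as
\[a(z)\,dt+b(z)\,y\,dx+c(z)\,x\,dy\qquad\text{or}\qquad a(z)\,\del_t+b(z)\,x\del_x+c(z)\,y\del_y.\]
\end{definition}

For a $1$-form $\gamma$, define the vector field $\curl\gamma$ by $\iota_{\curl\gamma}\mu_0=d\gamma$. It preserves $\mu_0$. Applying $\mc L_V$ to the definition, we get
\begin{equation}\label{eq: bracket}
[V,\curl\gamma]=\curl\mc L_V\gamma\qquad\text{whenever $V$ preserves $\mu_0$.}
\end{equation}
Since $\iota_{\del_t}\mu_0=dx\wedge dy$ and $\iota_Y\mu_0=dz\wedge dt$, we also have
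\begin{equation}\label{eq: curl}
\curl\big(a(z)\,dt+b(z)\,y\,dx+c(z)\,x\,dy\big)=(zc-zb)'\,\del_t+a'\,Y.
\end{equation}
So the curls of resonant forms have the shape required in \eqref{eq: model}.

\subsection{Taylor expansions along the core}
Let $\Delta_r(t,x,y)=(t,rx,ry)$. A tensor field $S$ has \emph{weight} $k$ if $\Delta_r^*S=r^kS$. Thus $x,y,dx,dy$ have weight $1$, $\del_x,\del_y$ have weight $-1$, and $dt$, $\del_t$ and functions of $t$ have weight $0$. The curl lowers weights by $2$, and $\mc L_V$ raises them by the weight of $V$.

Taylor expansion in $(x,y)$ associates to each $S$ a formal sum $\sum_kS^k$, with $S^k$ of weight $k$. We say that $S$ has \emph{order} $\ge k$ if $S^j=0$ for $j<k$. We say that $S$ is \emph{flat} if all $S^j$ vanish, that is, if all derivatives of its coefficients are $O(\rho^N)$ for every $N$. A vector field of order $\ge1$ vanishes on the core, and its $x$- and $y$-components are $O(\rho^2)$.

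We use Borel's lemma in the following form: \emph{every formal sum $\sum_{k\ge1}S^k_s$ of families of $1$-forms or vector fields is the expansion of a family, which can be taken resonant if all $S_s^k$ are.} Indeed, $\sum_k\chi(\rho/\ve_k)S^k_s$ converges in $C^\infty$ when $\ve_k\to0$ fast enough, because the $k$-th term has $C^{k-2}$ norm $O(\ve_k)$. In the resonant case, one sums the series in $z$ for $a$, $b$, $c$ in the same way, with cutoffs $\chi(z/\ve_k)$.

\subsection{The linear part}
Let $\mc O$ be as in Theorem~\ref{thm: field}. Multiplying $X$ by a positive constant only rescales $f$, so in proving that theorem we assume $T=1$. The \emph{multipliers} of $\mc O$ are the two eigenvalues of $d\varphi^1(p)$ other than the eigenvalue $1$ of $X(p)$. They lie off the unit circle and have product $1$, so they are $\pm e^{\lambda}$ and $\pm e^{-\lambda}$, with a common sign and $\lambda>0$. Put
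\[L=\del_t+\lambda Y.\]

\begin{lemma}\label{lem: chart}
There is a chart $C^\pm_\ve$ with core $\mc O$ in which $X-L$ has order $\ge1$. If $X$ preserves a volume $\mu$, we can also arrange that $\mu=\mu_0$ and $X=L+\curl\sigma$ for a $1$-form $\sigma$ of order $\ge3$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be eigenvectors for the two multipliers, and set $e_1(t)=e^{-\lambda t}d\varphi^tv_1$ and $e_2(t)=e^{\lambda t}d\varphi^tv_2$. Then $e_i(t+1)=\pm e_i(t)$. Hence, for any Riemannian metric,
\[(t,x,y)\mapsto\exp_{\varphi^t(p)}\big(xe_1(t)+ye_2(t)\big)\]
embeds $C^\pm_\ve$ for small $\ve$. Along the core, $X=\del_t$ and $d\varphi^\tau=\diag(1,e^{\lambda\tau},e^{-\lambda\tau})$. So $X$ and $L$ have the same $1$-jet there, and $X-L$ has order $\ge1$.

Suppose that $\mu=J\mu_0$ is invariant. On the core, $J=\mu(X,e_1,e_2)$ is constant, and we make it $1$ by rescaling $v_2$. Replace $y$ by $\int_0^yJ(t,x,\eta)\,d\eta=y+O(\rho^2)$. This respects the identification defining $C^\pm_\ve$, leaves the frame along the core unchanged, and gives $\mu=\mu_0$. Now $\omega=\iota_{X-L}\mu_0$ is a closed $2$-form of order $\ge3$. The usual radial primitive $\sigma=\int_0^1\Delta_r^*(\iota_{x\del_x+y\del_y}\omega)\,\frac{dr}r$ satisfies $d\sigma=\omega$ and has order $\ge3$.
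\end{proof}

\section{Normal form for the generator near a hyperbolic periodic orbit}\label{sec: field}

In this section, we prove Theorem~\ref{thm: field}. We solve the cohomological equation in Section~\ref{sec: equation} and obtain the coordinates from it in Section~\ref{sec: coordinates}.

\subsection{A cohomological equation along a path of vector fields}\label{sec: equation}

\begin{proposition}\label{prop: main}
Let $\sigma$ be a $1$-form of order $\ge3$. Near the core, there are families of $1$-forms $\gamma_s$ and $\nu_s$ of order $\ge3$, with $\nu_s$ resonant, such that
\begin{equation}\label{eq: main}
\mc L_{X_s}\gamma_s+\nu_s=\sigma,\qquad\text{where}\quad X_s=L+\curl\sigma_s,\quad \sigma_s=s\sigma+\int_s^1\nu_r\,dr.
\end{equation}
\end{proposition}

We first solve \eqref{eq: main} formally, and then remove the flat error.

\begin{lemma}\label{lem: formal}
Equation \eqref{eq: main} has a formal solution $\sum_{k\ge3}\gamma_s^k$, $\sum_{k\ge3}\nu_s^k$, with every $\nu^k_s$ resonant and all terms polynomial in $s$.
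\end{lemma}

\begin{proof}
The part of weight $k$ of \eqref{eq: main} is
\begin{equation}\label{eq: weight k}
\mc L_L\gamma^k_s+\nu_s^k=\sigma^k-\sum_{j=3}^{k-1}\mc L_{\curl\sigma_s^j}\,\gamma_s^{k+2-j}.
\end{equation}
The right side involves only unknowns of weight less than $k$, so by induction it is known and polynomial in $s$. The coefficient of each power of $s$ is a finite sum of terms $v(t)\,m$. Here $m$ is a monomial in $x,y$ times one of $dt,dx,dy$, and $v(t+1)=(\pm1)^kv(t)$. It suffices to treat one such term.

Let $n$ be the number of factors $x,dx$ in $m$ minus the number of factors $y,dy$. Then
\[\mc L_L\big(u(t)\,m\big)=(u'+n\lambda u)\,m.\]
If $n\ne0$, the equation $u'+n\lambda u=v$ has a unique bounded solution on $\R$, and uniqueness gives $u(t+1)=(\pm1)^ku(t)$. We put $um$ into $\gamma^k_s$. If $n=0$, then $m$ is $z^i\,dt$, $z^iy\,dx$ or $z^ix\,dy$. So $m$ is resonant and $k$ is even. Write $v=u'+\bar v$ with $u$ of period $1$ and $\bar v$ constant, and put $um$ into $\gamma_s^k$ and $\bar vm$ into $\nu_s^k$.
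\end{proof}

\begin{lemma}\label{lem: flat}
Let $X_s$ be a family of vector fields with $X_s-L$ of order $\ge1$, and let $S_s$ be a family of flat $1$-forms or flat vector fields. Then there is a flat family $\Gamma_s$ with $\mc L_{X_s}\Gamma_s=S_s$ near the core.
\end{lemma}

\begin{proof}
Multiply $X_s-L$ and $S_s$ by $\chi(\rho/\delta)$, with $\delta$ small. This changes nothing near the core. Now $X_s$ is defined on $C^\pm_\infty$, and the $x$- and $y$-components of $X_s-L$ are at most $C\delta\rho$, with $C$ independent of $\delta$. Let $\varphi_s^\tau$ be the flow of $X_s$. Each derivative of positive order of $X_s$ in $(s,t,x,y)$ is bounded. By Gronwall's inequality, applied successively to the variational equations, the derivatives of $\varphi_s^\tau$ of orders $1,\dots,k$ in these variables are $O(e^{A_k|\tau|})$ for some $A_k$.

Write $S_s=S'_s+S''_s$, where $S'_s=\chi(x/y)S_s$, extended by zero to $y=0$. Derivatives of order $k$ of $\chi(x/y)$ are $O(\rho^{-k})$, so both summands are smooth and flat. They are supported in the cones $|x|\le2|y|$ and $|y|\le2|x|$, respectively. The two are exchanged by swapping $x$ and $y$ and reversing time, so it is enough to solve the equation for $S'_s$.

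Let $Q=9y^2-x^2$. Then $Q\le9\rho^2$ everywhere, and $\rho^2\le Q$ on the cone $|x|\le2|y|$. For small $\delta$,
\[X_sQ=-2\lambda(9y^2+x^2)+O(\delta\rho^2)\le-\lambda(9y^2+x^2)\le-\lambda Q.\]
Therefore, if $\tau\ge0$ and $\varphi_s^\tau(w)$ lies in the support of $S'_s$, then
\[\rho(\varphi_s^\tau w)^2\le Q(\varphi_s^\tau w)\le e^{-\lambda\tau}Q(w)\le9e^{-\lambda\tau}\rho(w)^2.\]
Consider a derivative of order $k$ of $(\varphi_s^\tau)^*S'_s$ at $(s,w)$. By the chain rule, each of its terms is a derivative of $S'_s$ at $\varphi^\tau_s(w)$ times a product of derivatives of $\varphi_s^{\tau}$ and, for vector fields, of $\varphi_s^{-\tau}$. Since $S'_s$ is flat, it is bounded for every $N$ by
\[C_{k,N}\,e^{(B_k-N\lambda/2)\tau}\rho(w)^N,\]
with $B_k$ independent of $N$. Hence
\[\Gamma'_s=-\int_0^\infty(\varphi_s^\tau)^*S'_s\,d\tau\]
converges locally uniformly with all derivatives and defines a flat family. Finally,
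$\mc L_{X_s}\Gamma'_s=-\int_0^\infty\frac{d}{d\tau}(\varphi_s^\tau)^*S'_s\,d\tau=S'_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: main}]
By Borel's lemma, the series of Lemma~\ref{lem: formal} are the expansions of a family $\tilde\gamma_s$ and a resonant family $\nu_s$. Define $X_s$ from $\nu_s$ as in \eqref{eq: main}. Then $X_s-L$ has order $\ge1$, and $S_s=\sigma-\nu_s-\mc L_{X_s}\tilde\gamma_s$ is flat. Take $\gamma_s=\tilde\gamma_s+\Gamma_s$, with $\Gamma_s$ given by Lemma~\ref{lem: flat}.
\end{proof}

\subsection{Coordinates near the orbit}\label{sec: coordinates}

\begin{proof}[Proof of Theorem~\ref{thm: field}]
(a) Take the chart and the form $\sigma$ of Lemma~\ref{lem: chart}, and apply Proposition~\ref{prop: main}. Then $X_1=X$. The field $X_0-L$ has order $\ge1$ and is the curl of the resonant form $\int_0^1\nu_r\,dr$. By \eqref{eq: curl}, $X_0=f(z)(\del_t+g(z)Y)$ with $f(0)=1$ and $g(0)=\lambda$.

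Let $W_s=\curl\gamma_s$. By \eqref{eq: bracket} and \eqref{eq: main},
\[[X_s,W_s]=\curl(\sigma-\nu_s)=\dot X_s.\]
Since $W_s$ vanishes on the core, the isotopy $h_s$ it generates from $h_0=\mathrm{id}$ is defined near the core for all $s\in[0,1]$. It fixes the core, preserves $\mu_0$, and satisfies
\[\frac d{ds}h_s^*X_s=h_s^*\big(\dot X_s+[W_s,X_s]\big)=0.\]
Thus $h_1^*X=X_0$ and $h_1^*\mu_0=\mu_0$, as required.

(b) Now let $\sigma=X-L$. Repeat the argument with vector fields of order $\ge1$ in place of $1$-forms of order $\ge3$, erasing the symbol $\curl$. The sum in \eqref{eq: weight k} becomes $\sum_{j=1}^{k-1}\mc L_{\sigma^j_s}\gamma_s^{k-j}$. In the count defining $n$, the factor $\del_x$ contributes $-1$ and $\del_y$ contributes $+1$. So the monomials with $n=0$ are $z^i\del_t$, $z^ix\del_x$ and $z^iy\del_y$, which are resonant and of even weight. Lemma~\ref{lem: flat} already covers vector fields. Equation \eqref{eq: main} now reads $[X_s,\gamma_s]=\dot X_s$. As in (a), the isotopy generated by $\gamma_s$ conjugates $X$ to $X_0$, which is $L$ plus a resonant field of order $\ge1$. This is the stated form.
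\end{proof}

\section{Normal form for a contact form near a hyperbolic Reeb orbit}\label{sec: contact}

In this section, we deduce Theorem~\ref{thm: contact}. The idea of changing $\alpha$ by an exact form through a shift along Reeb orbits is also used in \cite[Lemmas 4.2 and 5.1]{EVY}.

\begin{proof}[Proof of Theorem~\ref{thm: contact}]
The Reeb field $X$ preserves $\mu=\alpha\wedge d\alpha$, and $\iota_X\mu=d\alpha$. In the chart of Theorem~\ref{thm: field}(a), we therefore have $\curl\alpha=X=f\del_t+fgY$. Set
\[\alpha_0=a(z)\,dt+\tfrac12b(z)(x\,dy-y\,dx),\qquad a(z)=\frac1{f(0)}+\int_0^zfg,\qquad b(z)=\int_0^1f(rz)\,dr.\]
By \eqref{eq: curl}, $\curl\alpha_0=X$, so $\alpha-\alpha_0$ is closed. On the core, $\alpha_0(X)=1=\alpha(X)$. Hence $\alpha-\alpha_0=du$ for a function $u$ which vanishes on the core.

Let $\Psi(w)=\varphi^{-u(w)}(w)$. The flow preserves $\alpha$ and $\alpha(X)=1$, so
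\[\Psi^*\alpha=\alpha-du=\alpha_0.\]
The map $\Psi$ fixes the core. Its differential there is $v\mapsto v-du(v)X$, which is invertible because $du(X)=0$. So $\Psi$ is an embedding near the core.

Finally, $b(0)=f(0)>0$, so $(\tilde x,\tilde y)=\sqrt{b(z)}\,(x,y)$ is a change of coordinates near the core. It satisfies $\tilde x\tilde y=zb(z)$ and $\tilde x\,d\tilde y-\tilde y\,d\tilde x=b(z)(x\,dy-y\,dx)$. Define $\theta$ near $0$ by $\theta(zb(z))=a(z)$. Then $\alpha_0=\theta(\tilde x\tilde y)\,dt+\frac12(\tilde x\,d\tilde y-\tilde y\,d\tilde x)$, with $\theta(0)=1/f(0)>0$ and $\theta'(0)=g(0)>0$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec: examples}

On $\R/\Z\times D^2_\ve$, the field \eqref{eq: model} preserves $\mu_0$, and its core has the positive multipliers $e^{g(0)}$ and $e^{-g(0)}$. The Reeb field of the form in Theorem~\ref{thm: contact} is $(\del_t+\theta'Y)/(\theta-z\theta')$, which is of the same type. So these models require positive multipliers and an invariant volume near the orbit. Each requirement can fail when $\det d\varphi^T(p)=1$.

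\begin{example}
The geodesic flow of a closed non-orientable hyperbolic surface is a Reeb flow on a closed $3$-manifold. Parallel transport around a one-sided closed geodesic of length $T$ reverses the normal vector, so the multipliers are $-e^{T}$ and $-e^{-T}$. Hence $C^-_\ve$ is needed in both theorems.
\end{example}

\begin{example}
On $\R/\Z\times D^2_\ve$, let $X=\del_t+Y+x^2y\,\del_x$. After cutting off its $x$- and $y$-components, we may view it as a nonvanishing field on the $3$-torus. The core has multipliers $e$ and $e^{-1}$, and the divergence of $X$ near the core is $2xy$. If $e^u\mu_0$ were invariant, we would have $Xu=-2xy$. The coefficient $u_{11}(t)$ of $xy$ in the expansion of $u$ would then satisfy $u_{11}'=-2$, which is impossible for a periodic function. Hence one cannot take $g_1=g_2$ in Theorem~\ref{thm: field}(b).
\end{example}

\end{document}
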